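\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newcommand{\T}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\aA}{\mathcal{A}}
\newcommand{\aC}{\mathcal{C}}
\newcommand{\aF}{\mathcal{F}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mot}{\mathrm{Mot}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\BP}[1]{BP\langle #1\rangle}
\let\sma\wedge
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\Tens}{Tens}
\DeclareMathOperator{\hoEq}{hoEq}
\DeclareMathOperator{\crs}{cr}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{cons}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
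\makeatletter\let\c@equation\c@thm\makeatother
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title{Corepresentability of $TC$ without connectivity hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary $p$-cyclotomic spectrum, and without completion, we express
the derived mapping spectrum out of the sphere as the limit of a tower whose
first stage is the Nikolaus--Scholze equalizer. We use the tower to determine
exactly the base rings over which that equalizer computes $TC$ of all linear
categories. It does so after $p$-completion for every dg category, whether or
not $THH$ is bounded below. It fails $p$-adically for some $ku$-algebras, for
$TMF$, and for Lubin--Tate theories of height at least two, and it fails
integrally for some dg algebras and for $KU$.
\end{abstract}

\maketitle

\section{Introduction}

Topological cyclic homology has two definitions in common use. The original
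one is assembled from the genuine fixed points of a cyclotomic spectrum.
Confirming a conjecture of Kaledin \cite{Kaledin}, Blumberg and Mandell
\cite[1.4]{BM} showed that it is corepresentable: for a $p$-cyclotomic
spectrum $X$, the derived mapping spectrum
\[
M(X)=\mathbb{R}F_{Cyc}(S,X)
\]
agrees with $TC(X;p)$ after $p$-completion. The second definition, due to
Nikolaus and Scholze \cite{NS}, retains only the underlying spectrum of $X$,
the action of the circle group $\T$, and the equivariant map
$\varphi\colon X\to X^{tC_p}$. In the resulting category of \emph{Borel
$p$-cyclotomic spectra}, the sphere corepresents
\[
M^{B}(X)=\hoEq\bigl[\can,\varphi^{h\T}\colon
X^{h\T}\rightrightarrows (X^{tC_p})^{h\T}\bigr].
\]
Forgetting structure gives a natural map $\gamma\colon M(X)\to M^{B}(X)$. By
the work of Nikolaus and Scholze \cite[II.4, II.6]{NS}, $\gamma$ is an
equivalence when $X$ is bounded below.

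This hypothesis excludes periodic ring spectra and many dg categories; already
$THH$ of the dg algebra $\bZ[u^{\pm1}]$, $|u|=2$, is unbounded below. The
purpose of this paper is to find out what remains true without it. For a
spectrum $Y$ with $\T$-action and $n\geq0$, write
\[
\Theta_n(Y)=(Y_{hC_{p^n}})^{tC_p},\qquad
\Psi_n(Y)=(Y^{hC_{p^n}})^{tC_p}.
\]
Our starting point is a description of $M(X)$ that needs neither completion
nor connectivity.

\begin{thm}\label{thm:tower}
For every $p$-cyclotomic spectrum $X$, the spectrum $M(X)$ is naturally the
homotopy limit of a tower $\{M_n(X)\}_{n\geq0}$ with $M_0(X)=X^{h\T}$,
$M_1(X)=M^B(X)$, and cofiber sequences
\[
M_{n+1}(X)\longrightarrow M_n(X)\longrightarrow \Theta_n(X)^{h\T}.
\]
The projection to $M_1(X)$ is $\gamma$. After $p$-completion, the limit of the
tower is $TC(X;p)$.
\end{thm}

For $X$ bounded below, the Tate orbit lemma \cite[I.2.1]{NS} says that
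$\Theta_n(X)$ is trivial for $n\geq1$, and we recover the theorem of Nikolaus
and Scholze. The layers also vanish $p$-adically in an important case where
$X$ need not be bounded below.

\begin{thm}\label{thm:dg}
For every small dg category $\aC$ over $\bZ$, the map $\gamma$ induces an
equivalence
\[
TC(\aC;p)^{\wedge}_p\simeq M^B(THH(\aC))^{\wedge}_p .
\]
That is, $p$-completed $TC$ of dg categories is corepresented by the sphere in
Borel $p$-cyclotomic spectra. There is a dg algebra for which $\gamma$ is not
an equivalence before completion.
\end{thm}

One would most like to have Theorem~\ref{thm:dg} for all ring spectra. That
statement is false, and our main theorem finds the exact range in which it
holds. For a finite spectrum $V$, call a map a \emph{$V$-equivalence} if it
becomes an equivalence after smashing with $V$. The cases $V=S$ and $V=S/p$
give the integral and $p$-complete statements.

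\begin{thm}\label{thm:main}
Let $A$ be an $\bE_2$-ring spectrum and $V$ a finite spectrum. The following
are equivalent.
\begin{enumerate}
\item For every small $A$-linear stable $\infty$-category $\aC$, the map
$\gamma$ is a $V$-equivalence on $THH(\aC)$.
\item For every ring spectrum $B$, the map $\gamma$ is a $V$-equivalence on
$THH(A\sma B)$.
\item $V\sma\Psi_n(THH(A))\simeq *$ for all $n\geq1$.
\end{enumerate}
If $A$ is commutative, these are also equivalent to the single condition
\[
V\sma (THH(A)^{hC_p})^{tC_p}\simeq *.
\]
\end{thm}

The criterion can be evaluated on the standard examples. By the \emph{type} of
$V$ we mean the chromatic type of $V_{(p)}$.

\begin{thm}\label{thm:connective}
If $A$ is an $\bE_3$-$MU$-algebra form of $\BP{m}$, $m\geq0$, the conditions
of Theorem~\ref{thm:main} hold if and only if $V$ has type greater than $m$.

If $A$ is commutative and the conditions hold for $V=S/p$, then
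$L_{K(2)}A\simeq *$. If in addition $A$ is connective, then
$L_{K(1)}A\simeq *$.
\end{thm}

Thus $\bZ$ cannot be replaced in Theorem~\ref{thm:dg} by $ku$, $ko$, $tmf$, or
$MU$. Over periodic rings the counterexample can be taken to be the ring
itself. Say that a spectrum $Y$ has \emph{height at most $h$} if
$V\sma Y_{(p)}\simeq *$ for $V$ of type $h+1$. For $h\geq 0$ this means that
$Y_{(p)}$ is $L_h^f$-local, and for $h=-1$ it means that $Y_{(p)}\simeq *$.

\begin{thm}\label{thm:periodic}
Let $A$ be a commutative ring spectrum of height exactly $h$, where
$1\leq h<\infty$. The conditions of Theorem~\ref{thm:main} hold if and only if
$V$ has type at least $h$. Moreover, the fiber of $\gamma$ on $THH(A)$ itself
has height exactly $h-1$.
\end{thm}

In particular, $\gamma$ is a $p$-equivalence for all $KU$-linear categories,
but it is not an equivalence on $THH(KU)$. It is not a $p$-equivalence on
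$THH(TMF)$, or on $THH$ of a Lubin--Tate theory of height at least two. The
example of $KU$ also shows that the completion in \cite[1.4]{BM} cannot be
removed by using Goodwillie's integral version of $TC$; see
Remark~\ref{rem:integral}. We do not know whether a connective commutative $A$
with $L_{K(1)}A\simeq *$ always satisfies the conditions of
Theorem~\ref{thm:main} for $V=S/p$.

\medskip

The closest earlier result for unbounded $X$ is due to Ayala, Mazel-Gee, and
Rozenblyum \cite{AMR}, who write the mapping spectrum out of the sphere as a
limit over all iterated generalized Tate constructions.
Theorem~\ref{thm:tower} is an economical counterpart of their formula, with
one term for each $n$. Its proof rearranges the argument of \cite[II.4]{NS}.
The case of Theorem~\ref{thm:dg} in characteristic $p$ is folklore: the Tate
orbit lemma holds for all modules over $H\bZ$ with trivial action, and
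$THH(\mathbb{F}_p)$ is an algebra over that ring \cite[IV.4]{NS}. This
argument does not apply to $THH(\bZ)$, because $\Psi_1(THH(\bZ))$ is
nontrivial. We use the Lichtenbaum--Quillen property in its place, in the form
proved by Hahn and Wilson \cite{HW}. For the converse direction of
Theorem~\ref{thm:main}, we construct categories for which the tower has just
one layer beyond $M^B$, using a theorem of Ramzi, Sosnilo, and Winges
\cite{RSW}. The point of view of nilpotent Euler classes comes from
\cite{MNN}.

Sections~\ref{sec:cyc} and~\ref{sec:tate} collect the background.
Section~\ref{sec:tower} constructs the tower, Section~\ref{sec:base} proves
Theorem~\ref{thm:main}, and Section~\ref{sec:height} proves the remaining
theorems. The test categories are constructed in an appendix.

\section{Review of cyclotomic spectra and $THH$}\label{sec:cyc}

We work in $\infty$-categories, so all functors are derived and all limits and
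colimits are homotopy limits and colimits. Ring spectra are $\bE_1$, and
commutative ring spectra are $\bE_\infty$. We write $\Sp^{BG}$ for spectra
with $G$-action. We identify each quotient $\T/C_r$ with $\T$ by the $r$-th
root isomorphism, and $(-)^{h\T}$ refers to the residual action when there is
one.

Let $\aF_p$ be the family of finite $p$-subgroups of $\T$. A
\emph{$p$-cyclotomic spectrum} is a genuine $\T$-spectrum $X$ with an
$\aF_p$-equivalence $t\colon\Phi^{C_p}X\to X$ \cite[4.5]{BM}. A map of these
is an equivalence when it is one on underlying spectra \cite[5.5]{BM}.

Let $E$ be a $\T$-CW complex with isotropy in $\aF_p$, and put $E'=E^{C_p}$.
Applying $\Phi^{C_p}$ and composing with $t$ gives a map
\[
R\colon F^{\T}(E_+,X)\longrightarrow F^{\T}(E'_+,X),
\]
natural in $E$. If $\widetilde{E}\T$ denotes the cofiber of $E\T_+\to S^0$,
then $R$ is the map induced by $X\to X\sma\widetilde E\T$, under the
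equivalences
\begin{equation}\label{eq:R}
F^{\T}(E_+,X\sma\widetilde E\T)\simeq F^{\T}(E'_+,\Phi^{C_p}X)
\simeq F^{\T}(E'_+,X)
\end{equation}
of \cite[II.9]{LMS}. Given also a $\T$-map $E'\to E$, restriction defines a
second map $F$ parallel to $R$. We write $M(E,X)$ for the homotopy equalizer
of $F$ and $R$.

\begin{thm}[{\cite[5.11, 5.13, 1.4]{BM}}]\label{thm:BM}
There are natural equivalences $M(X)\simeq M(E\aF_p,X)$ and
$M(X)^\wedge_p\simeq TC(X;p)^\wedge_p$.
\end{thm}

For any genuine $\T$-spectrum $Z$, there is a natural cartesian square in
$\Sp^{B\T}$, the Tate square \cite{GM}:
\begin{equation}\label{eq:tate}
\vcenter{\xymatrix@-.5pc{
Z^{C_p}\ar[r]\ar[d]&\Phi^{C_p}Z\ar[d]\\
Z^{hC_p}\ar[r]_{\can}&Z^{tC_p}.
}}
\end{equation}
For $Z=X$, the right vertical map together with $t$ defines $\varphi$.

Topological Hochschild homology is a functor from small idempotent-complete
stable $\infty$-categories to $p$-cyclotomic spectra \cite{BMloc,BGT,ABGHLM}.
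Its underlying functor to $\Sp^{B\T}$ is symmetric monoidal, preserves
filtered colimits, and takes Verdier sequences (up to idempotent completion)
to cofiber sequences \cite{BGT,BGTmult}. For an $\bE_2$-ring $A$, an
\emph{$A$-linear} category is a left module $\aC$ over $\Perf(A)$. Then
$THH(A)$ is a ring in $\Sp^{B\T}$ and $THH(\aC)$ is a module over it. We
regard a dg category as a $\bZ$-linear category through its perfect modules.

\section{Review of Tate constructions}\label{sec:tate}

This section collects the properties of $\Theta_n$ and $\Psi_n$ that we need.
All are standard except Proposition~\ref{prop:uniform}. The underlying spectra
of $\Theta_n(Y)$ and $\Psi_n(Y)$ depend only on the action of $G=C_{p^{n+1}}$.
They are $p$-local, and are unchanged when $Y$ is replaced by $Y_{(p)}$.

Let $\lambda$ be the character $z\mapsto z^{p^n}$ of $\T$, and let
$a\colon S^0\to S^\lambda$ be its Euler class. The usual descriptions of the
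Tate construction for $G/C_{p^n}$ \cite[\S16]{GM} give
\begin{equation}\label{eq:euler}
\Psi_n(Y)\simeq\colim_j\,(Y\sma S^{j\lambda})^{hG},\qquad
\Theta_n(Y)\simeq\lim_j\Sigma(Y\sma S^{-j\lambda})_{hG},
\end{equation}
with transition maps induced by $a$. The spectrum $\Psi_n(Y)$ is also the
geometric $G$-fixed point spectrum of the Borel complete $G$-spectrum
associated to $Y$.

\begin{lem}\label{lem:module}
Let $B$ be a ring in $\Sp^{BG}$ and $V$ a finite spectrum.
\begin{enumerate}
\item If $V\sma\Psi_n(B)\simeq *$, then $V\sma\Theta_n(Y)\simeq *$ for every
$B$-module $Y$ in $\Sp^{BG}$.
\item If the unit $S\to B$ factors equivariantly through a spectrum $B'$ with
$V\sma\Psi_n(B')\simeq *$, then $V\sma\Psi_n(B)\simeq *$.
\end{enumerate}
\end{lem}

\begin{proof}
The ring spectrum $\End(V)\sma\Psi_n(B)$ is trivial if and only if
$V\sma\Psi_n(B)$ is. For (i), $Y_{hC_{p^n}}$ is a module over $B^{hC_{p^n}}$,
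compatibly with the action of $G/C_{p^n}$. As the Tate construction is lax
monoidal, $V\sma\Theta_n(Y)$ is a module over $\End(V)\sma\Psi_n(B)$. For
(ii), the unit of this ring factors through $\End(V)\sma\Psi_n(B')$.
\end{proof}

\begin{lem}\label{lem:norm}
Let $B$ be a commutative ring in $\Sp^{B\T}$ and $V$ a finite spectrum. If
$V\sma\Psi_n(B)\simeq *$, then $V\sma\Psi_{n+1}(B)\simeq *$.
\end{lem}

\begin{proof}
Let $H=C_{p^{n+2}}$, and regard $B$ as a Borel complete $H$-spectrum.
Multiplication defines a unital map $N_G^HB\to B$ from the norm of \cite{HHR};
since the target is Borel complete, it suffices to give this map in
$\Sp^{BH}$. The diagonal equivalence $\Phi^GB\simeq\Phi^HN_G^HB$ then yields a
unital map $\Psi_n(B)\to\Psi_{n+1}(B)$. So the unit of
$\End(V)\sma\Psi_{n+1}(B)$ is null.
\end{proof}

For $h\geq 0$, the spectra of height at most $h$ are those annihilated by a
$p$-torsion finite spectrum of type $h+1$. They are therefore closed under all
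limits and colimits.

\begin{lem}\label{lem:blue}
Let $Y$ be a spectrum with $\T$-action.
\begin{enumerate}
\item If $Y$ has height at most $h$, where $h\geq0$, then $Y^{tC_{p^n}}$,
$\Theta_n(Y)$, and $\Psi_n(Y)$ have height at most $h-1$.
\item If $Y$ is bounded above, then $\Psi_n(Y)\simeq *$ for $n\geq1$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i) it suffices to treat $Y^{tH}$ for a finite $p$-group $H$. If $h=0$,
then $p$ is invertible on $Y$ and $Y^{tH}\simeq *$. Otherwise, let $V$ be a
$p$-torsion finite spectrum of type $h$. Both $V\sma Y$ and
$V\sma Y^{tH}\simeq (V\sma Y)^{tH}$ are local for the telescope $T(h)$. By
Kuhn's theorem \cite{Kuhn}, the Tate construction of a $T(h)$-local spectrum
is $T(h)$-acyclic, so $V\sma Y^{tH}\simeq *$. Part (ii) is the Tate fixpoint
lemma \cite[I.2.2]{NS}, applied to the bounded above spectrum
$Y^{hC_{p^{n-1}}}$.
\end{proof}

For $Y$ in $\Sp^{BG}$, write $\Ind Y=\T_+\sma_GY$.

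\begin{lem}\label{lem:ind}
For $G=C_{p^{n+1}}$ and $Y$ in $\Sp^{BG}$, we have $\Theta_j(\Ind Y)\simeq *$
for $j>n$, and $\Theta_n(\Ind Y)^{h\T}\simeq\Sigma\Theta_n(Y)$.
\end{lem}

\begin{proof}
For $j>n$, the residual $\T$-spectrum $(\Ind Y)_{hC_{p^j}}$ is
$\T_+\sma Y_{hG}$. Its Tate construction is trivial because $\T$ is a finite
free $C_p$-complex.

For $j=n$, it is $\Ind_{C_p}^{\T}Z\simeq\Sigma\Coind_{C_p}^{\T}Z$ with
$Z=Y_{hC_{p^n}}$. Let $\mu$ be the standard character of this residual circle.
Equivariantly for $\T/C_p$, we have
\begin{align*}
(\Coind_{C_p}^{\T}Z)^{tC_p}
&\simeq\colim_i\bigl(\Coind_{C_p}^{\T}(Z\sma S^{i\mu})\bigr)^{hC_p}\\
&\simeq\colim_iF\bigl((\T/C_p)_+,(Z\sma S^{i\mu})^{hC_p}\bigr)
\simeq F\bigl((\T/C_p)_+,Z^{tC_p}\bigr).
\end{align*}
The homotopy fixed points of the last spectrum are $Z^{tC_p}=\Theta_n(Y)$.
\end{proof}

We next prove a converse to Lemma~\ref{lem:module}(i). The first step of the
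proof is a version of the relation between $\lim^1$ of direct sums and the
Mittag-Leffler condition \cite{Emmanouil}.

\begin{prop}\label{prop:uniform}
Let $B$ be a ring in $\Sp^{BG}$, $G=C_{p^{n+1}}$. If
$\Theta_n(B\sma J)\simeq *$ for every $J$ in $\Sp^{BG}$, then
$\Psi_n(B)\simeq *$.
\end{prop}

\begin{proof}
Put $g_j(J)=\pi_0(B\sma J\sma S^{-j\lambda})_{hG}$. These groups form a tower
under $a$, and each $g_j$ takes wedges to direct sums. By \eqref{eq:euler} and
the Milnor sequence, $\lim_j g_j(J)=\lim^1_j g_j(J)=0$ for all $J$.

We claim that there is an $l$ such that $a^l\colon g_l(J)\to g_0(J)$ is zero
for all $J$. If not, choose for each $l\geq0$ an object $J_l$ and a class
$c_l\in g_l(J_l)$ with $a^lc_l\neq0$, and let $J=\bigvee J_l$. Since $\lim^1$
vanishes, there are $b_j\in g_j(J)$ with $b_j-ab_{j+1}=c_j$. Write $b_j^{(l)}$
for the component of $b_j$ in $g_j(J_l)$. The classes $b_j^{(l)}$ with $j>l$
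are compatible. They define an element of $\lim_j g_j(J_l)=0$, and so they
vanish. Hence $b_l^{(l)}=c_l$ and $b_0^{(l)}=a^lc_l\neq0$ for every $l$. This
is impossible, because $b_0$ lies in a direct sum.

Now let $K_i$, $i\geq0$, be the skeleta of a model of $EG$ of finite type, and
take $J=F(K_{i+},S^{l\lambda})$. Since $K_i$ is a finite free complex, the
norm identifies the map of the claim with
\[
a^l\colon\pi_0F(K_{i+},B)^{hG}\longrightarrow
\pi_0F(K_{i+},B\sma S^{l\lambda})^{hG}.
\]
Evaluating on $1$ shows that $a^l\in\pi_0(B\sma S^{l\lambda})^{hG}$ restricts
to zero on every $K_i$. The telescope of the $K_i$ is a model of $EG$, and it
is the union of two subcomplexes each equivalent to a disjoint union of
skeleta. The class $a^l$ vanishes on both, so $a^{2l}=0$. By \eqref{eq:euler},
the unit of the ring $\Psi_n(B)$ is zero.
\end{proof}

\section{A tower for the mapping spectrum}\label{sec:tower}

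The tower of Theorem~\ref{thm:tower} comes from filtering $E\aF_p$ by the
order of the isotropy groups. Fix a $p$-cyclotomic spectrum $X$.

\begin{cons}\label{cons:tower}
Let $E_n$ be the universal $\T$-space for the family of subgroups of
$C_{p^n}$, and let $E_{-1}=\emptyset$. Then $E_n'\simeq E_{n-1}$ and
$E\aF_p\simeq\colim E_n$. The space of $\T$-maps between two universal spaces
is empty or contractible, so the maps $E_{n-1}\to E_n$ and these
identifications are coherently compatible. Put
\[
W_n(X)=F^{\T}(E_{n+},X)\simeq(X^{C_{p^n}})^{h\T}
\]
and
\[
M_n(X)=M(E_n,X)=\hoEq\bigl[F,R\colon W_n(X)\rightrightarrows W_{n-1}(X)\bigr].
\]
The maps $F$ and $R$ commute, and the $M_n(X)$ form a tower with transition
maps induced by $F$.
\end{cons}

We omit $X$ from the notation when it is understood. Let
$\nu\colon\Theta_n(X)\to\Psi_n(X)$ be the map induced by the norm
$X_{hC_{p^n}}\to X^{hC_{p^n}}$. The second statement below will be needed for
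Theorem~\ref{thm:periodic}.

\begin{prop}\label{prop:layer}
For $n\geq0$, there is a natural cofiber sequence
\[
M_{n+1}\longrightarrow M_n\overset{\partial}{\longrightarrow}
\Theta_n(X)^{h\T}.
\]
The composite $\nu\partial$ factors through
$M_n\to W_n\xrightarrow{(F^n,R^n)}W_0\times W_0$.
\end{prop}

\begin{proof}
Let $\Pi_n$ be the pullback of
$W_n\xrightarrow{R}W_{n-1}\xleftarrow{F}W_n$. The homotopy $RF\simeq FR$ lifts
$(F,R)\colon W_{n+1}\to W_n\times W_n$ to a map $W_{n+1}\to\Pi_n$. Pulling
back along the diagonal $W_n\to W_n\times W_n$ turns $W_{n+1}$ into $M_{n+1}$
and $\Pi_n$ into $M_n$. The resulting map sends a point $z$ with a path
$Fz\simeq Rz$ to the point $Fz$ with the path $RFz\simeq FRz\simeq FFz$, so it
is the transition map. We thus have a cartesian square
\[
\xymatrix@-.5pc{
M_{n+1}\ar[r]\ar[d]&W_{n+1}\ar[d]\\
M_n\ar[r]&\Pi_n,
}
\]
and it suffices to study the right vertical map.

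Consider the genuine $\T/C_{p^n}$-spectra $Z=X^{C_{p^n}}$ and
$Z'=(X\sma\widetilde E\T)^{C_{p^n}}$. By \eqref{eq:R}, the map
$W_{n+1}\to\Pi_n$ is obtained by applying $(-)^{h\T}$ to
\begin{equation}\label{eq:gap}
Z^{C_p}\longrightarrow Z^{hC_p}\times_{(Z')^{hC_p}}(Z')^{C_p}.
\end{equation}
The subgroups of $C_{p^{n+1}}$ are totally ordered, so
$\Phi^{C_p}Z\simeq\Phi^{C_{p^{n+1}}}X$ in $\Sp^{B\T}$, and likewise for $Z'$.
In particular, $\Phi^{C_p}Z\to\Phi^{C_p}Z'$ is an equivalence there. The
squares \eqref{eq:tate} for $Z$ and $Z'$ now identify \eqref{eq:gap} with
\[
Z^{hC_p}\times_{Z^{tC_p}}\Phi^{C_p}Z\longrightarrow
Z^{hC_p}\times_{(Z')^{tC_p}}\Phi^{C_p}Z.
\]
By the octahedral axiom, its cofiber is the fiber of
$Z^{tC_p}\to(Z')^{tC_p}$. The Adams isomorphism identifies the fiber of
$Z\to Z'$ in $\Sp^{B\T}$ with $X_{hC_{p^n}}$. So the cofiber of \eqref{eq:gap}
is $\Theta_n(X)$, which proves the first statement.

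The octahedral axiom also identifies the composite of the boundary map with
$\Theta_n(X)\to Z^{tC_p}$. Up to sign, it is the difference of the maps to
$Z^{tC_p}$ from the two factors $Z^{hC_p}$ and $\Phi^{C_p}Z$. Compose further
with $Z^{tC_p}\to\Psi_n(X)$, so that the map from $\Theta_n(X)$ becomes $\nu$.
The first term of the difference now factors through
$Z^{hC_p}\to X^{hC_{p^{n+1}}}$, which induces $F^n\colon W_n\to W_0$ on
homotopy fixed points. The second term factors through
$(Z')^{C_p}\to\Phi^{C_p}Z'$. Under the cyclotomic structure, this is the map
$X^{C_{p^n}}\to\Phi^{C_{p^n}}X\simeq X$, which induces $R^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tower}]
Limits commute with equalizers, so Theorem~\ref{thm:BM} gives
$M(X)\simeq\lim M_n(X)$ and identifies the $p$-completion. Since $W_{-1}$ is
trivial, $M_0=W_0=X^{h\T}$. By \eqref{eq:tate}, the maps $F$ and $R$ exhibit
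$W_1$ as the pullback of
\[
X^{h\T}\xrightarrow{\ \can\ }(X^{tC_p})^{h\T}
\xleftarrow{\ \varphi^{h\T}\ }X^{h\T},
\]
and so $M_1=M^B$. The projection $M\to M_1$ records the underlying Borel map
of a cyclotomic map together with its compatibility with $\varphi$. This is
the map $\gamma$. The layers are given by Proposition~\ref{prop:layer}.
\end{proof}

We write $D(X)$ for the fiber of $\gamma$. This is an exact functor of $X$. It
is the limit of a tower with layers $\Sigma^{-1}\Theta_n(X)^{h\T}$, $n\geq1$,
and in particular it is $p$-local. The layers depend only on the image of $X$
in $\Sp^{B\T}$.

\section{Corepresentability over a base ring}\label{sec:base}

To prove Theorem~\ref{thm:main}, we need a supply of categories with
prescribed $THH$ and a way of replacing categories by rings. These are
provided by the next two propositions, which we prove in
Appendix~\ref{app}.

\begin{prop}\label{prop:realize}
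For every finite subgroup $G<\T$ and every $J$ in $\Sp^{BG}$, there is a small
idempotent-complete stable $\infty$-category $\aC$ with
$THH(\aC)\simeq\T_+\sma_GJ'$ in $\Sp^{B\T}$, where $J'$ is an object of
$\Sp^{BG}$ having $J$ as a retract.
\end{prop}

\begin{prop}\label{prop:ring}
For every small idempotent-complete stable $\infty$-category $\aC$, there are
a ring spectrum $B$ and an exact functor $\aC\to\Perf(B)$ that, together with
the unit of $B$, induces an equivalence $THH(\aC)\vee S\to THH(B)$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (iii). For $A$-linear $\aC$, Lemma~\ref{lem:module}(i) gives
$V\sma\Theta_n(THH(\aC))\simeq *$ for all $n\geq1$. Smashing with $V$ commutes
with limits, so $V\sma D(THH(\aC))\simeq *$. This proves (i), and (ii) is a
special case of (i).

Assume (ii). Given any $\aC$, choose $B$ as in Proposition~\ref{prop:ring}.
The map of $p$-cyclotomic spectra
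\[
THH(\Perf(A)\otimes\aC)\vee THH(A)\longrightarrow THH(A\sma B)
\]
is an equivalence, since it is one on underlying spectra. Therefore
\begin{equation}\label{eq:allC}
V\sma D(THH(\Perf(A)\otimes\aC))\simeq *\qquad\text{for all }\aC.
\end{equation}

We prove (iii) by induction. Fix $n\geq1$ and suppose that
$V\sma\Psi_j(THH(A))\simeq *$ for $1\leq j<n$. Let $G=C_{p^{n+1}}$, let $J$ be
any object of $\Sp^{BG}$, and choose $\aC$ and $J'$ as in
Proposition~\ref{prop:realize}. Put $X=THH(\Perf(A)\otimes\aC)$. In
$\Sp^{B\T}$ we have
\[
X\simeq THH(A)\sma\Ind J'\simeq\Ind(THH(A)\sma J').
\]
The spectrum $V\sma\Theta_j(X)$ is trivial for $1\leq j<n$ by
Lemma~\ref{lem:module}(i), and for $j>n$ by Lemma~\ref{lem:ind}. Only one
layer of the tower for $V\sma D(X)$ remains, and Lemma~\ref{lem:ind} computes
it:
\[
V\sma D(X)\simeq V\sma\Sigma^{-1}\Theta_n(X)^{h\T}
\simeq V\sma\Theta_n(THH(A)\sma J').
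\]
This is trivial by \eqref{eq:allC}, and hence so is its retract
$V\sma\Theta_n(THH(A)\sma J)$. As $J$ was arbitrary,
Proposition~\ref{prop:uniform} applies to the ring $\End(V)\sma THH(A)$. It
shows that $V\sma\Psi_n(THH(A))\simeq *$.

When $A$ is commutative, so is $THH(A)$, and Lemma~\ref{lem:norm} reduces
(iii) to the case $n=1$.
\end{proof}

\section{The dependence on chromatic height}\label{sec:height}

We now evaluate the criterion of Theorem~\ref{thm:main}. We first show that it
follows from the Lichtenbaum--Quillen property for the algebraic $K$-theory of
the base.

\begin{prop}\label{prop:LQ}
Let $A$ be an $\bE_2$-ring for which $K(A)_{(p)}\to L_h^fK(A)_{(p)}$ has
bounded above fiber. Then the conditions of Theorem~\ref{thm:main} hold for
all $V$ of type at least $h$.
\end{prop}

\begin{proof}
Give $K(A)$ the trivial $\T$-action. For $n\geq1$, Lemma~\ref{lem:blue}(ii)
shows that $\Psi_n(K(A))\simeq\Psi_n(L_h^fK(A)_{(p)})$. This has height at
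most $h-1$ by Lemma~\ref{lem:blue}(i). The Dennis trace
$K(A)\to THH(A)^{h\T}$ is adjoint to a unital equivariant map
$K(A)\to THH(A)$, so Lemma~\ref{lem:module}(ii) gives condition (iii).
\end{proof}

For the opposite direction we calculate with even rings. Let $k$ be a complex
oriented commutative ring spectrum with trivial action, so that
$\pi_*k^{h\T}=(\pi_*k)[[x]]$. Let $v_i$ be the coefficient of $x^{p^i}$ in the
$p$-series $[p](x)$, so that $v_0=p$, and let $I_m=(v_0,\dotsc,v_{m-1})$.

\begin{lem}\label{lem:even}
Let $B$ be an $\bE_2$-$k$-algebra with $\T$-action whose homotopy is
concentrated in even degrees. Suppose that $v_0,\dotsc,v_m$ is a regular
sequence on $\pi_*B$, that $\pi_*B/I_m$ and $\pi_*B/I_{m+1}$ are integral
domains, and that $[p](x)\neq0$ in $\pi_*(B^{h\T})/I_{m+1}$. Then
$V\sma\Psi_1(B)$ is nontrivial for every $V$ of type at most $m$.
\end{lem}

\begin{proof}
Let $\bar B$ be the smash product over $k$ of $B$ with the cofibers of
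$v_0,\dotsc,v_{m-1}$. By evenness and regularity,
$N=\pi_*\bar B^{h\T}$ is the ring $\pi_*(B^{h\T})/I_m$. The rings $N$ and
$N/v_m$ are $x$-adically complete, with associated graded rings
$(\pi_*B/I_m)[x]$ and $(\pi_*B/I_{m+1})[x]$. Hence both are domains, and
$v_m\neq0$ in $N$.

Put $y=[p](x)$, which is nonzero in $N/v_m$. We note that $v_m$ is not a zero
divisor in $N/y$. Indeed, if $v_mg=yg'$, then $g'=v_mg''$ for some $g''$, and
so $g=yg''$.

By the Gysin sequence, $\bar B^{hC_{p^2}}$ is the cofiber of multiplication by
$[p^2](x)$ on $\bar B^{h\T}$. Under the Thom isomorphism, the Euler class in
\eqref{eq:euler} for $n=1$ is $y$. So $\Psi_1(\bar B)$ is the cofiber of
$[p^2](x)$ on $\bar B^{h\T}[1/y]$. In $N$ we have
\[
[p^2](x)=[p](y)=y^{p^m}f,\qquad f\equiv v_m \pmod y.
\]
If $\Psi_1(\bar B)$ were trivial, $f$ would be a unit in $N[1/y]$, say
$fg=y^j$ with $g\in N$. When $j>0$, reducing modulo $y$ shows that $y$ divides
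$g$, and we can cancel it. By induction $f$ would be a unit in $N$. But $f$
lies in the proper ideal $(v_m,x)$.

Thus $\Psi_1(\bar B)$ is a nontrivial $p$-local $k$-module on which
$v_0,\dotsc,v_{m-1}$ act nilpotently. By the nilpotence theorem \cite{HS}, it
is acyclic for $T(0),\dotsc,T(m-1)$, so it cannot have height at most $m-1$.
It is built from $\Psi_1(B)$ by finitely many cofiber sequences, so
$\Psi_1(B)$ does not have height at most $m-1$ either. The thick subcategory
theorem \cite{HS} completes the proof.
\end{proof}

We use the following theorem of Burklund, Schlank, and Yuan \cite{BSY}: for
$h\geq1$, a commutative ring spectrum that is not $T(h)$-acyclic admits a map
of commutative ring spectra to a Lubin--Tate theory $E_h(L)$ of height $h$,
for some algebraically closed field $L$.

\begin{lem}\label{lem:LT}
If a commutative ring spectrum $A$ is not $T(h)$-acyclic, where $h\geq1$, then
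$V\sma\Psi_1(THH(A))$ is nontrivial for every $V$ of type at most $h-1$.
\end{lem}

\begin{proof}
Lemma~\ref{lem:even} applies to $k=B=E_h(L)$ with trivial action and $m=h-1$.
(This case of the lemma is also contained in \cite{BHNNNS}.) Now apply
Lemma~\ref{lem:module}(ii) to the unital equivariant map
$THH(A)\to A\to E_h(L)$.
\end{proof}

For $A$ an $\bE_3$-$MU$-algebra form of $\BP{m}$, we need three results of
Hahn and Wilson \cite[Theorems B, E, F]{HW}. Write $B=THH(A/MU)$, an
$\bE_2$-$MU$-algebra with $\T$-action.
\begin{itemize}
\item[(a)] The map $K(A)_{(p)}\to L^f_{m+1}K(A)_{(p)}$ has bounded above
fiber.
\item[(b)] The ring $\pi_*B$ is polynomial over
$\pi_*A=\bZ_{(p)}[v_1,\dotsc,v_m]$ on even generators, one of which is a class
$\sigma^2v_{m+1}$.
\item[(c)] There is an isomorphism $\pi_*B^{h\T}\cong(\pi_*B)[[x]]$ under
which an indecomposable generator of $\pi_{2p^{m+1}-2}MU_{(p)}$ maps to
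$x\,\sigma^2v_{m+1}$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:connective}]
Let $A$ be a form of $\BP{m}$. By (a) and Proposition~\ref{prop:LQ}, the
conditions hold for $V$ of type greater than $m$.

For the converse we apply Lemma~\ref{lem:even} with $k=MU$ and $B=THH(A/MU)$.
The hypotheses on $\pi_*B$ follow from (b). The map $\pi_*MU\to\pi_*B/I_{m+1}$
factors through $\pi_*A/I_{m+1}=\mathbb{F}_p$. So in $\pi_*(B^{h\T})/I_{m+1}$,
every element of $\pi_*MU$ of positive degree is divisible by $x$, and every
decomposable element is divisible by $x^2$. Since $v_{m+1}$ is an
indecomposable generator, (c) shows that in this ring
\[
[p](x)\equiv c\,(\sigma^2v_{m+1})\,x^{p^{m+1}+1}\pmod{x^{p^{m+1}+2}}
\]
for a unit $c$. This is nonzero. Thus $V\sma\Psi_1(B)$ is nontrivial for $V$
of type at most $m$. Applying Lemma~\ref{lem:module}(ii) to $THH(A)\to B$
shows that $V\sma\Psi_1(THH(A))$ is nontrivial too.

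Now let $A$ be commutative. If $L_{K(2)}A$ is nontrivial, then
$\Psi_1(THH(A))/p$ is nontrivial by Lemma~\ref{lem:LT}. Suppose instead that
$A$ is connective and $L_{K(1)}A$ is nontrivial. Then $A$ maps to the
connective cover $e$ of some $E_1(L)$. By Lemma~\ref{lem:module}(ii), it
suffices to show that $\Psi_1(THH(e))/p$ is nontrivial.

Formal groups of height one over $L$ are multiplicative, so $e$ is the
$p$-completion of $ku\sma S_{W(L)}$, where $S_{W(L)}$ is the ring of spherical
Witt vectors. The augmentation $THH(S_{W(L)})\to S_{W(L)}$ is equivariant, and
$S/p\to S_{W(L)}/p$ is the inclusion of a wedge summand. Hence $THH(ku)/p$ is
an equivariant retract of $THH(e)/p$. Let $\ell$ be the Adams summand, which
is $ku_{(2)}$ for $p=2$. For odd $p$, Ausoni \cite{Ausoni} proves that after
$p$-completion $THH(\ell)\to THH(ku)^{h\Delta}$ is an equivalence, where
$\Delta$ is the group of Adams operations of order $p-1$. So for every $p$,
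the spectrum $THH(\ell)/p$ is an equivariant retract of $THH(e)/p$. Finally,
$\ell$ is a commutative $MU$-algebra form of $\BP{1}$ \cite[\S2]{HW}, and its
$p$-completed commutative structure is unique \cite{BR}. The first part of the
theorem shows that $\Psi_1(THH(\ell))/p$ is nontrivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dg}]
We have $THH(\bZ)_{(p)}\simeq THH(\bZ_{(p)})$, and $\bZ_{(p)}$ is a form of
$\BP{0}$. By Theorem~\ref{thm:connective}, condition (iii) of
Theorem~\ref{thm:main} for $A=H\bZ$ holds for $V=S/p$ and fails for $V=S$. The
first statement now follows from condition (i) and Theorem~\ref{thm:BM}. The
failure of condition (ii) for $V=S$ provides the required dg algebra
$H\bZ\sma B$.
\end{proof}

Theorem~\ref{thm:main} does not say which algebras are counterexamples. For a
given $X$, nontrivial layers of the tower might cancel each other. The next
proposition shows that this cannot happen in the top chromatic degree.

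\begin{prop}\label{prop:split}
Let $X$ be a $p$-cyclotomic spectrum of height at most $h$, where $h\geq1$,
and let $V$ have type $h-1$. Let $D^j$ be the fiber of $M(X)\to M_j(X)$. Then
$\pi_*(V\sma D^j)$ is the limit of a tower of surjections whose kernels are
the groups $\pi_{*+1}(V\sma\Psi_n(X)^{h\T})$, $n\geq j$.
\end{prop}

\begin{proof}
The cofiber of $\nu\colon\Theta_n(X)\to\Psi_n(X)$ is $(X^{tC_{p^n}})^{tC_p}$.
It has height at most $h-2$ by two applications of Lemma~\ref{lem:blue}(i), so
$\nu$ is a $V$-equivalence. For $n\geq j$, let $D^j_n$ be the fiber of
$M_n\to M_j$. Proposition~\ref{prop:layer} gives cofiber sequences
\[
D^j_{n+1}\longrightarrow D^j_n\overset{\partial}{\longrightarrow}
\Theta_n(X)^{h\T}.
\]
Let $\xi\in\pi_*(V\sma D^j_n)$ have image $w\in\pi_*(V\sma W_n)$. The class
$F^nw$ is the image of $\xi$ in $\pi_*(V\sma M_0)$, so it is zero. Since
$Rw=Fw$ and $R$ commutes with $F$, we also have $R^nw=F^nw=0$. By
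Proposition~\ref{prop:layer}, $\nu\partial\xi=0$, and hence $\partial\xi=0$.
The tower $\pi_*(V\sma D^j_n)$ therefore consists of surjections with the
stated kernels, and the Milnor sequence identifies its limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
The underlying spectrum of $X=THH(A)$ is an $A$-module, so it has height at
most $h$. By Lemma~\ref{lem:blue}(i), all $\Psi_n(X)$ and $\Theta_n(X)$ have
height at most $h-1$. Thus the conditions of Theorem~\ref{thm:main} hold for
$V$ of type at least $h$, and $D(X)$ has height at most $h-1$.

Since $A$ has height exactly $h$, it is not $T(h)$-acyclic. By
Lemma~\ref{lem:LT}, the ring $\End(V)\sma\Psi_1(X)$ is nontrivial for $V$ of
type at most $h-1$, so the conditions fail for such $V$. This ring receives a
ring map from $\End(V)\sma\Psi_1(X)^{h\T}$, which is therefore nontrivial as
well. For $V$ of type $h-1$, Proposition~\ref{prop:split} with $j=1$ shows
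that $V\sma D(X)$ is nontrivial.
\end{proof}

\begin{rem}\label{rem:integral}
The $p$-typical form of Goodwillie's integral $TC$ (compare \cite[II.4]{NS})
is the pullback of
\[
TC(X;p)^\wedge_p\longrightarrow(X^{h\T})^\wedge_p\longleftarrow X^{h\T}.
\]
By Theorem~\ref{thm:BM}, the natural map from $M(X)$ to this pullback is an
equivalence exactly when $D^0$ is $p$-complete. For $X=THH(KU)$, the spectrum
$D^0$ is rational by Lemma~\ref{lem:blue}(i). It is nontrivial by the
preceding proof, applied with $j=0$. So this map is not an equivalence for
$THH(KU)$.
\end{rem}

\appendix

\section{Two technical results on $THH$ of stable categories}\label{app}

Let $\mathcal{U}$ be the universal localizing invariant preserving filtered
colimits \cite{BGT}. Its target $\Mot$ is a presentable stable
$\infty$-category, and $THH$ factors through a colimit-preserving functor
$\Mot\to\Sp^{B\T}$. Ramzi, Sosnilo, and Winges \cite[\S1]{RSW} prove that
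every object of $\Mot$ is $\mathcal{U}(\aC)$ for some small
idempotent-complete stable $\infty$-category $\aC$. To prove
Proposition~\ref{prop:realize}, it therefore suffices to construct a suitable
object of $\Mot$. We obtain one as a Goodwillie derivative.

Let $\Tens(N)$ be the free ring spectrum on a spectrum $N$. There is a natural
equivalence in $\Sp^{B\T}$
\begin{equation}\label{eq:free}
THH(\Tens(N))\simeq S\vee\bigvee_{w\geq1}\T_+\sma_{C_w}N^{\sma w};
\end{equation}
see \cite[3.8]{Mathew}.

\begin{proof}[Proof of Proposition~\ref{prop:realize}]
Let $G=C_m$. For a functor $P$ from spectra to a presentable stable
$\infty$-category, the $m$-th derivative
\[
\partial_mP=\colim_j\Omega^{jm}\crs_mP(S^j,\dotsc,S^j)
\]
is an object with an action of $\Sigma_m$ \cite{Goodwillie},
\cite[\S6.1]{HA}. Here $\crs_m$ is the $m$-th cross effect. The construction
uses only finite limits and sequential colimits. It therefore commutes with
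wedges of functors and with postcomposition by colimit-preserving functors.

Take $P(N)=\mathcal{U}(\Perf(\Tens(N)))$. The $m$-th cross effect of the
$w$-th summand of \eqref{eq:free}, evaluated on $N_1,\dotsc,N_m$, is
\[
\T_+\sma_{C_w}\bigvee_fN_{f(1)}\sma\dotsb\sma N_{f(w)},
\]
where $f$ runs over the surjections $\{1,\dotsc,w\}\to\{1,\dotsc,m\}$. This is
trivial for $w<m$. For $w>m$, its contribution to the $j$-th term of the
colimit is $j(w-m)$-connective, and so disappears in the colimit. For $w=m$,
it is already multilinear. We conclude that
\[
THH(\partial_mP)\simeq\Sigma^\infty_+(\T\times_{C_m}\Sigma_m)
\]
as a spectrum with $\T\times\Sigma_m$-action.

Now let $J'=\Sigma_{m+}\sma_{C_m}J$. The object
$(\partial_mP\sma J')_{h\Sigma_m}$ of $\Mot$ has $THH$ equivalent to
$\T_+\sma_{C_m}J'$. As a spectrum with $C_m$-action, $J'$ contains $J$ as the
summand belonging to the identity double coset.
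\end{proof}

The second result is the usual unitalization of a category algebra.

\begin{proof}[Proof of Proposition~\ref{prop:ring}]
Choose a small spectral category $\aA$ with $\Perf(\aA)\simeq\aC$
\cite[4.23]{BGT}, and put
\[
B=S\vee\bigvee_{i,j}\aA(j,i).
\]
The first summand is the unit. The product on the others is composition where
that is defined, and zero otherwise. Let $e_i$ be the identity of the object
$i$. The right $B$-module $P_i=\bigvee_j\aA(j,i)$ is the retract $e_iB$ of
$B$. So the derived mapping spectrum from $P_i$ to a module $N$ is the summand
$Ne_i$ of $N$. In particular, the mapping spectrum from $P_i$ to $P_{i'}$ is
$\aA(i,i')$, and $i\mapsto P_i$ defines a fully faithful functor
$\aC\to\Perf(B)$.

The augmentation gives a cofiber sequence of $B$-modules
$\bigvee P_i\to B\to S$, and $Se_i\simeq *$ for all $i$. Hence $B\to S$ is the
localization of $B$ away from the $P_i$. The idempotent completion of
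$\Perf(B)/\aC$ is thus generated by the image of $B$, whose endomorphism ring
is $F_B(B,S)\simeq S$. It follows that the composite of
$\Perf(S)\to\Perf(B)$ with the quotient functor is an equivalence. So the unit
splits the localization sequence $THH(\aC)\to THH(B)\to S$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABGHLM}
V.~Angeltveit, A.~J. Blumberg, T.~Gerhardt, M.~A. Hill, T.~Lawson, and M.~A.
Mandell. Topological cyclic homology via the norm.
\emph{Doc. Math.}, 23:2101--2163, 2018.

\bibitem{Ausoni}
C.~Ausoni. Topological Hochschild homology of connective complex $K$-theory.
\emph{Amer. J. Math.}, 127:1261--1313, 2005.

\bibitem{AMR}
D.~Ayala, A.~Mazel-Gee, and N.~Rozenblyum. A naive approach to genuine
$G$-spectra and cyclotomic spectra. Preprint arXiv:1710.06416, 2017.

\bibitem{BR}
A.~Baker and B.~Richter. Uniqueness of $E_\infty$ structures for connective
covers. \emph{Proc. Amer. Math. Soc.}, 136:707--714, 2008.

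\bibitem{BHNNNS}
T.~Barthel, M.~Hausmann, N.~Naumann, T.~Nikolaus, J.~Noel, and N.~Stapleton.
The Balmer spectrum of the equivariant homotopy category of a finite abelian
group. \emph{Invent. Math.}, 216:215--240, 2019.

\bibitem{BGT}
A.~J. Blumberg, D.~Gepner, and G.~Tabuada. A universal characterization of
higher algebraic $K$-theory. \emph{Geom. Topol.}, 17:733--838, 2013.

\bibitem{BGTmult}
A.~J. Blumberg, D.~Gepner, and G.~Tabuada. Uniqueness of the multiplicative
cyclotomic trace. \emph{Adv. Math.}, 260:191--232, 2014.

\bibitem{BMloc}
A.~J. Blumberg and M.~A. Mandell. Localization theorems in topological
Hochschild homology and topological cyclic homology.
\emph{Geom. Topol.}, 16:1053--1120, 2012.

\bibitem{BM}
A.~J. Blumberg and M.~A. Mandell. The homotopy theory of cyclotomic spectra.
\emph{Geom. Topol.}, 19:3105--3147, 2015.

\bibitem{BSY}
R.~Burklund, T.~M. Schlank, and A.~Yuan. The chromatic Nullstellensatz.
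arXiv:2207.09929, 2022.

\bibitem{Emmanouil}
I.~Emmanouil. Mittag-Leffler condition and the vanishing of $\lim^1$.
\emph{Topology}, 35:267--271, 1996.

\bibitem{Goodwillie}
T.~G. Goodwillie. Calculus III: Taylor series.
\emph{Geom. Topol.}, 7:645--711, 2003.

\bibitem{GM}
J.~P.~C. Greenlees and J.~P. May. Generalized Tate cohomology.
\emph{Mem. Amer. Math. Soc.}, 113(543), 1995.

\bibitem{HW}
J.~Hahn and D.~Wilson. Redshift and multiplication for truncated
Brown--Peterson spectra. \emph{Ann. of Math. (2)}, 196:1277--1351, 2022.

\bibitem{HHR}
M.~A. Hill, M.~J. Hopkins, and D.~C. Ravenel. On the nonexistence of elements
of Kervaire invariant one. \emph{Ann. of Math. (2)}, 184:1--262, 2016.

\bibitem{HS}
M.~J. Hopkins and J.~H. Smith. Nilpotence and stable homotopy theory II.
\emph{Ann. of Math. (2)}, 148:1--49, 1998.

\bibitem{Kaledin}
D.~Kaledin. Motivic structures in non-commutative geometry. In
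\emph{Proceedings of the International Congress of Mathematicians, Volume II},
pages 461--496, New Delhi, 2010.

\bibitem{Kuhn}
N.~J. Kuhn. Tate cohomology and periodic localization of polynomial functors.
\emph{Invent. Math.}, 157:345--370, 2004.

\bibitem{LMS}
L.~G. Lewis, Jr., J.~P. May, and M.~Steinberger.
\emph{Equivariant stable homotopy theory}. Lecture Notes in Mathematics 1213.
Springer-Verlag, 1986.

\bibitem{HA}
J.~Lurie. \emph{Higher algebra}. 2017.

\bibitem{Mathew}
A.~Mathew. On $K(1)$-local TR. \emph{Compos. Math.}, 157:1079--1119, 2021.

\bibitem{MNN}
A.~Mathew, N.~Naumann, and J.~Noel. Nilpotence and descent in equivariant
stable homotopy theory. \emph{Adv. Math.}, 305:994--1084, 2017.

\bibitem{NS}
T.~Nikolaus and P.~Scholze. On topological cyclic homology.
\emph{Acta Math.}, 221:203--409, 2018.

\bibitem{RSW}
M.~Ramzi, V.~Sosnilo, and C.~Winges. Every motive is the motive of a stable
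$\infty$-category. Preprint arXiv:2503.11338, 2025.

\end{thebibliography}
\end{document}
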